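\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\def\R{\mathbb{R}}
\def\BB{\mathbb{B}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\Hm{\mathcal{H}}
\def\ve{\varepsilon}
\def\bp{\langle A\rangle}
\def\si{$\mathcal{S}$}
\def\Vol{\operatorname{Vol}}

\begin{document}

\begin{center}
{\Large\bf Potential Theory on Stable Minimal Hypersurfaces:\\[2mm]
Martin Boundaries without Area Minimality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\tableofcontents}

\section{Introduction}

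Minimal hypersurfaces obtained by min-max methods, or as limits of phase interfaces, usually do not minimize area. What one knows about them is stability or a bound on the Morse index. From dimension seven on, such a hypersurface $H$ may have a singular set $\Sigma$, and one would like to understand elliptic equations on $H\setminus\Sigma$ near $\Sigma$.

For area minimizers and almost minimizers, Lohkamp \cite{L2} proved a boundary Harnack principle (BHP) along $\Sigma$ and identified $\Sigma$ with the Martin boundary. For minimizers in $\R^{n+1}$ his Harnack constant does not depend on the hypersurface. In this paper we prove these results \emph{without any minimizing property}. The BHP and the Martin theory hold for closed hypersurfaces of finite index, for immersions, and for the whole range $\theta>(n-2)/n$ of $\theta$-stability. For embedded stable hypersurfaces in $\R^{n+1}$ with Euclidean area growth, the Harnack constant is again independent of the hypersurface.

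\medskip
\noindent\textbf{Two substitutes for minimality.}
The theory for minimizers rests on two consequences of area comparison. The first is the isoperimetric inequality of Bombieri and Giusti \cite{BG}. We replace it with a Poincar\'e inequality that we derive directly from the stability inequality. The idea is that a controlled change of a function in $L^2$ halves the norm of its gradient on a slightly smaller ball, and that this step can be iterated.

The second is an area bound depending only on $n$. We show that such a bound also holds for embedded stable cones, in every dimension. The proof integrates a differential inequality for the gap between neighboring sheets.

\medskip
\noindent\textbf{Earlier work.}
The route from uniform curves through a hyperbolic conformal metric to Ancona's theory \cite{An1,An2} is that of Lohkamp \cite{L1,L2}, see also \cite{BHK,KL}. For \emph{embedded stable} minimal hypersurfaces with a given area bound, Z.~Wang \cite[Section 3]{W} proved a multiplicity one theorem and deduced inequalities of Bombieri--Giusti type. Our Poincar\'e inequality is therefore not new in that case. Our proof is different, and it applies to immersions, where multiplicity one fails. It starts from the combination of Bochner's formula and stability used in \cite{SY,CSZ}. The curvature estimate in Section~\ref{sec:eps} is a variant of results of Bellettini \cite{Be} and Hong, Li and Wang \cite{HLW}. A universal area bound for stable cones with smooth link in $\R^8$ was recently obtained by Dipierro, Serra, Tsiamis and Valdinoci \cite{DSTV}, using the stable Bernstein theorem in $\R^7$. Our argument uses no Bernstein theorem and allows singular links.

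\subsection{Basic Concepts and Notations}

Let $n\ge3$, and let $M^{n+1}$ be a closed Riemannian manifold or $\R^{n+1}$. We consider a smooth immersion $\iota:X\to M$ of a connected $n$-manifold without boundary, with second fundamental form $A$, induced metric $g_H$ and intrinsic distance $d$. We write $H$ for the completion of $(X,d)$ and call $\Sigma=H\setminus X$ the \textbf{singular set}. The map $\iota$ extends continuously to $H$. A point of $\Sigma$ is \textbf{removable} if $\iota$ maps a neighborhood of it homeomorphically onto a smooth embedded hypersurface.

Open balls in $H$ are denoted by $B_r(z)$, and ambient balls by $\BB_r(p)$. Functions on, and integrals over, subsets of $H$ refer to their intersection with $X$.

\begin{definition}[The class $\F$]
We write $H\in\F$ if the following holds for some $\theta>(n-2)/n$, $\Lambda>0$ and $K\ge0$, where $K=0$ if $M=\R^{n+1}$.
\begin{description}
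\item[(F1)] $X$ is minimal. For closed $M$ we also allow that $X$ has a unit normal $\nu$ and mean curvature $\Phi(\iota,\nu)$, for a smooth function $\Phi$ on the unit tangent bundle of $M$.
\item[(F2)] $\theta\int|A|^2\phi^2\le\int(|\nabla\phi|^2+K^2\phi^2)$ for all $\phi\in C_0^\infty(X)$.
\item[(F3)] $\Vol B_r(z)\le\Lambda r^n$ for all $z$ and $r$. If $M$ is closed, then $\Vol X<\infty$.
\item[(F4)] $\Hm^{n-2}(\iota(\Sigma))=0$, no point of $\Sigma$ is removable, and $\Sigma$ has zero $4$-capacity. The last condition means that for each ball $B$ there are Lipschitz functions $\chi_j:X\to[0,1]$ such that $\overline B\cap\operatorname{supp}\chi_j$ is compact in $X$, $\chi_j\to1$ almost everywhere, and $\int_B|\nabla\chi_j|^4\to0$.
\end{description}
For $M=\R^{n+1}$ we write more precisely $H\in\F_n^{\R}(\theta,\Lambda)$.
\end{definition}

Condition (F4) is void when $X$ is complete. The main examples are the following \textbf{embedded} hypersurfaces. In both classes $H$ is the connected support of a stationary integral $n$-varifold, and $H$ is smoothly embedded outside a closed $\Hm^{n-1}$-null set.
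\begin{description}
\item[$\E_n^c$:] $M$ is closed, and each point of $M$ has a neighborhood in which the regular part of $H$ is stable.
\item[$\E_n^{\R}$:] $M=\R^{n+1}$, the regular part is stable, and $\sup_r r^{-n}\Vol(H\cap\BB_r(0))<\infty$.
\end{description}
Proposition~\ref{emb} shows that these hypersurfaces belong to $\F$, and that $\Sigma$ is their usual singular set. They include all area minimizers considered in \cite{L2} and all stable cones with $\Hm^{n-1}$-null singular set. Finite Morse index implies the local stability required in $\E_n^c$. Indeed, instability in every ball around a singular point would give infinitely many destabilizing variations with disjoint supports.

Hyperplanes and smooth closed hypersurfaces are trivial cases, which we leave aside. For $M=\R^{n+1}$ we let $\widehat H=H\cup\{\infty\}$ be the one-point compactification and put $\widehat\Sigma=\Sigma\cup\{\infty\}$. For closed $M$ we put $\widehat H=H$ and $\widehat\Sigma=\Sigma$.

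\subsection{\si-Structures}

We use the \textbf{\si-distance}
\[
\delta(x):=\sup\{r>0\mid B_r(x)\subset X\text{ and }|A|\le1/r\text{ on }B_r(x)\},\qquad \bp:=1/\delta .
\]
Extended by zero to $\Sigma$, the function $\delta$ is $1$-Lipschitz. On area minimizers, $\bp$ is the metric \si-transform $\bp_1$ of \cite{L1}. For a small constant $\Gamma$, which depends only on $n$ in the Euclidean case, normal coordinates are $2$-bi-Lipschitz on $B_{\Gamma\delta(p)}(p)$. The next two notions are taken from \cite{L1,L2}.

\begin{definition}[\si-uniformity]
$X$ is \textbf{$a$-\si-uniform} if any $x,y\in X$ are joined by a curve of length at most $a\,d(x,y)$ such that, at each of its points $z$, the shorter of the two subcurves ending in $z$ has length at most $a\,\delta(z)$.
\end{definition}

\begin{definition}[\si-adapted operators]\label{adapted}
Fix $\beta\in(0,1]$. An operator $L$ on $X$ is \textbf{\si-adapted}, with constants $k\ge1$ and $\ve>0$, if it has two properties.
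\begin{itemize}
\item \textbf{Coefficient bounds.} In normal coordinates on each $B_{\Gamma\delta(p)}(p)$ we have $-L=\sum a_{ij}\partial_i\partial_j+\sum b_i\partial_i+c$, where $k^{-1}\le(a_{ij})\le k$ and
\[
\delta(p)^\beta[a_{ij}]_{C^\beta}\le k,\qquad \delta(p)|b_i|\le k,\qquad\delta(p)^2|c|\le k.
\]
\item \textbf{Weak coercivity.} Some positive $u\in C^2(X)$ satisfies $Lu\ge\ve\bp^2u$.
\end{itemize}
\end{definition}

For example, $-\Delta-\theta|A|^2+K^2+\lambda\bp^2$ is \si-adapted for every $\lambda>0$, since (F2) gives a positive solution for $\lambda=0$ \cite{FS}. A function $u>0$ \textbf{$L$-vanishes} along $V\subset\widehat\Sigma$ if there is a positive supersolution $w$ on $X$ such that $u/w\to0$ at every point of $V$.

\subsection{Main Results}

We formulate the BHP for the following pairs of neighborhoods $\mathbf N'\subset\mathbf N$ of points of $\widehat\Sigma$:
\begin{equation}\label{pairs}
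\begin{aligned}
&\mathbf N'=B_r(z),&&\mathbf N=B_{2r}(z),&&\text{for }z\in\Sigma,\ r>0;\\
&\mathbf N'=\widehat H\setminus\overline{B_{2r}(z)},&&\mathbf N=\widehat H\setminus\overline{B_r(z)},&&\text{for }M=\R^{n+1},\ z\in H,\ r>\delta(z).
\end{aligned}
\end{equation}

\begin{main}[BHP on $\F$, see Section~\ref{sec:bhp}]\label{T1}
Let $H\in\F$ and let $L$ be \si-adapted. There is a constant $C=C(H,L)$ such that the following holds for every pair \eqref{pairs}. If $u,v>0$ are supersolutions on $H\setminus\Sigma$ which solve $Lf=0$ on $\mathbf N\setminus\widehat\Sigma$ and $L$-vanish along $\mathbf N\cap\widehat\Sigma$, then
\[
u(x)/v(x)\le C\cdot u(y)/v(y)\quad\text{for all }x,y\in\mathbf N'\setminus\widehat\Sigma .
\]
\end{main}

\begin{main}[Uniform constants, see Sections~\ref{sec:bhp} and~\ref{sec:area}]\label{T2}
For $H\in\F_n^{\R}(\theta,\Lambda)$ the constant $C$ depends only on $n,\theta,\Lambda$ and on $k,\ve,\beta$. For $H\in\E_n^{\R}$ it depends only on $n$ and on $k,\ve,\beta$.
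\end{main}

\begin{main}[Martin theory on $\F$, see Section~\ref{sec:bhp}]\label{T3}
Let $H\in\F$ and let $L$ be \si-adapted. Then the Martin compactification of $(H\setminus\Sigma,L)$ is $\widehat H$, and every point of the Martin boundary $\widehat\Sigma$ is minimal.
\end{main}

\noindent\textbf{Geometric results.}
These theorems follow from the next two.

\begin{main}[Poincar\'e inequality and \si-uniformity, see Theorems~\ref{poin} and~\ref{unif}]\label{T4}
For $H\in\F$ there are $C,a,r_0>0$ such that $H\setminus\Sigma$ is $a$-\si-uniform and
\[
\inf_{t\in\R}\int_{B_r(z)}(u-t)^2\le Cr^2\int_{B_{2r}(z)}|\nabla u|^2
\]
for all $z\in H$, $r\le r_0$ and $u\in W^{1,2}_{loc}(B_{2r}(z)\setminus\Sigma)$. For $H\in\F_n^{\R}(\theta,\Lambda)$ all radii are allowed, and $C,a$ depend only on $n,\theta,\Lambda$.
\end{main}

\begin{main}[Universal area bound, see Section~\ref{sec:area}]\label{T5}
There is a constant $\Lambda_n$, depending only on $n$, such that $\Vol(H\cap\BB_r(p))\le\Lambda_nr^n$ for every $H\in\E_n^{\R}$ and every ball. In particular, the density of a stable minimal hypercone with $\Hm^{n-1}$-null singular set, counted with multiplicity one, is bounded in terms of $n$.
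\end{main}

\noindent\textbf{The hypotheses.}
None of the three main assumptions can be omitted.

\begin{main}[Sharpness, see Section~\ref{sec:sharp}]\label{T6}
The conclusion of Theorem~\ref{T3} fails for smooth complete minimal immersions in $\R^{n+1}$ after any one of the following changes:
\begin{enumerate}
\item allowing $\theta=(n-2)/n$, for any $n\ge3$;
\item omitting \textup{(F3)}, even for $\theta=1$, for any $n\ge8$;
\item replacing weak coercivity with the existence of a Green's function, even for Schr\"odinger operators on area minimizers, for any $n\ge9$.
\end{enumerate}
\end{main}

\begin{remark}
General almost minimizers satisfy no equation. They are treated in \cite{L2} but need not belong to $\F$. As in \cite{L2}, the unshifted Jacobi operator is covered only when it is weakly coercive. Theorem~\ref{T5} assumes that the density at infinity is finite, which is automatic for cones. We do not know whether this is automatic for all connected, properly embedded stable hypersurfaces when $n\ge7$.
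\end{remark}

\section{Poincar\'e Inequalities from Stability}\label{sec:poin}

We first show that the energy of a harmonic function cannot concentrate on sets of small volume. An iteration then turns this into the Poincar\'e inequality. Unless stated otherwise, constants $c,C>0$ depend only on $n,\theta,\Lambda$ in the Euclidean case, and on $H$ when $M$ is closed.

\subsection{Sobolev and Bochner Inequalities}

If $M$ is closed, we embed it isometrically in some $\R^N$. Otherwise we put $N=n+1$. In Sections~\ref{sec:poin} and~\ref{sec:unif}, $A$ and $\mathbf h$ are the second fundamental form and the mean curvature vector of $X$ in $\R^N$. This changes $|A|^2$ by a bounded function. After increasing $K$ in the closed case, (F2) still holds, and (F1) gives
\begin{equation}\label{mc}
|\mathbf h|\le K,\qquad|\nabla\mathbf h|\le K^2+K|A| .
\end{equation}
We put $r_0=c/K$ for a small $c$, so that $r_0=\infty$ in the Euclidean case. When we rescale a radius $r\le r_0$ to $1$, we get $K\le1$.

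The Michael--Simon inequality \cite{MS} says that $\|\phi\|_{n/(n-1)}\le C\int(|\nabla\phi|+K|\phi|)$ for $\phi\in C_0^\infty(X)$. If $\phi$ vanishes outside a ball of radius at most $10r_0$, the last term can be absorbed, by (F3) and H\"older's inequality. Hence
\begin{equation}\label{sob}
\|\phi\|_{n/(n-1)}\le C\|\nabla\phi\|_1,\qquad\|\phi\|_{2n/(n-2)}\le C\|\nabla\phi\|_2 .
\end{equation}
Inserting $\phi\chi_j$ shows that \eqref{sob} and (F2) hold for all bounded $\phi$ of finite energy that vanish outside such a ball.

Cut-offs of the distance function in \eqref{sob} give $V^{(n-1)/n}\le CV'$ almost everywhere for $V(r)=\Vol B_r(z)$. Therefore
\begin{equation}\label{low}
\Vol B_r(z)\ge cr^n\qquad(z\in H,\ r\le r_0).
\end{equation}
Together with (F3), this shows that closed bounded subsets of $H$ are compact. It also shows that $H$ is compact if $M$ is closed, and unbounded otherwise. In the closed case $\delta$ is bounded, so our change of $A$ alters it only by a bounded factor. Note also that each set $B_r(z)\cap X$ is connected.

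\begin{lemma}[Bochner inequality]\label{boch}
There are $\alpha\in(\frac{n-2}{n-1},1)$, $\eta>0$ and $\theta'\in(0,\theta)$ with the following property. If $f$ is a smooth vector-valued function on an open subset of $X$ and $g=|\nabla f|$, then on $\{g>0\}$
\[
\Delta g^\alpha\ge-\theta'|A|^2g^\alpha+g^{\alpha-2}\Big[\eta\big(|\nabla^2f|^2+g^2|A|^2\big)-C\big(K^2g^2+|\Delta f|^2+g|\nabla\Delta f|\big)\Big].
\]
\end{lemma}

\begin{proof}
For $\alpha=\frac{n-2}{n-1}$ and $\kappa=\frac{n-1}n$ we have $(2-\alpha)\kappa=1$ and $\alpha\kappa=\frac{n-2}n<\theta$. We increase first $\alpha$ and then $\kappa$ slightly, so that $(2-\alpha)\kappa<1$ and $\alpha\kappa<\theta$.

A trace-free symmetric form $q$ satisfies $\|q\|_{op}^2\le\frac{n-1}n|q|^2$. We apply this to the trace-free parts of the components of $\nabla^2f$ and $A$. With the Gauss equation we get
\[
|\nabla g|^2\le\kappa|\nabla^2f|^2+C|\Delta f|^2,\qquad\operatorname{Ric}\ge-\kappa|A|^2-CK^2 .
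\]
Now insert these bounds and Bochner's formula into
\[
\Delta g^\alpha=\alpha g^{\alpha-2}\big(\tfrac12\Delta g^2-(2-\alpha)|\nabla g|^2\big).
\]
The claim follows for any positive $\eta\le\alpha(1-(2-\alpha)\kappa)$ with $\theta':=\alpha\kappa+\eta<\theta$.
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{cacc}
Let $w,b\ge0$ be continuous on an open set $\Omega\subset X$. Assume that $w$ is smooth on $\{w>0\}$ and satisfies $\Delta w\ge-\theta'|A|^2w-b$ there. Then $w\in W^{1,2}_{loc}(\Omega)$, and every Lipschitz $\phi$ with compact support in $\Omega$ satisfies
\[
\int|\nabla(w\phi)|^2\le C\int \big(w^2|\nabla\phi|^2+(K^2w^2+bw)\phi^2\big) .
\]
\end{lemma}

\begin{proof}
Put $w_s=(w-s)_+$ for $s>0$. Testing with $w_s\phi^2$ gives
\[
\int|\nabla(w_s\phi)|^2\le\int \big(w_s^2|\nabla\phi|^2+\theta'|A|^2w_s^2\phi^2+(b+\theta's|A|^2)w_s\phi^2\big) .
\]
Since $\theta'<\theta$, the second term can be absorbed by (F2). Then let $s\to0$.
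\end{proof}

\subsection{Halving the Gradient}

We fix $z\in H$ and rescale a radius $r\le r_0$ to $1$. We write $B_\rho=B_\rho(z)$ and let $1\le\rho-\sigma<\rho\le2$.

\begin{lemma}[Higher integrability]\label{rh}
Let $p=2n\alpha/(n-2)>2$. Every bounded harmonic function $v$ on $B_\rho\cap X$ satisfies
\[
\|\nabla v\|_{L^p(B_{\rho-\sigma})}\le C\sigma^{-1/\alpha}\|\nabla v\|_{L^2(B_\rho)} .
\]
\end{lemma}

\begin{proof}
Put $w=|\nabla v|^\alpha$. For $\phi$ with compact support in $B_\rho\cap X$, Lemmas~\ref{boch} and~\ref{cacc} give
\begin{equation}\label{cw}
\int|\nabla(w\phi)|^2\le C\int w^2(|\nabla\phi|^2+\phi^2).
\end{equation}
We have to pass across $\Sigma$. For compactly supported $\psi\in W^{1,2}$, testing $\Delta v=0$ with $v\psi^2$ gives $\int|\nabla v|^2\psi^2\le4\|v\|_\infty^2\int|\nabla\psi|^2$. Take $\psi=w\zeta^{1+\alpha}$, where $\zeta\ge0$ is Lipschitz with compact support, and use \eqref{cw}:
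\[
\int(|\nabla v|\zeta)^{2+2\alpha}\le C_v\int(|\nabla v|\zeta)^{2\alpha}(|\nabla\zeta|^2+\zeta^2).
\]
By H\"older's inequality the left side is at most $C_v'\int(|\nabla\zeta|^2+\zeta^2)^{1+\alpha}$. Let $\zeta$ be the product of $\chi_j$ and a radial cut-off. Since $2+2\alpha<4$, we find $|\nabla v|\in L^{2+2\alpha}(B_{\rho'})$ for every $\rho'<\rho$. Another use of H\"older's inequality gives $\int_{B_{\rho'}}w^2|\nabla\chi_j|^2\to0$.

Now let $\phi$ be a cut-off with $\phi=1$ on $B_{\rho-\sigma}$, $\phi=0$ outside $B_{\rho-\sigma/2}$ and $|\nabla\phi|\le2/\sigma$. Apply \eqref{cw} to $\phi\chi_j$, use \eqref{sob}, and let $j\to\infty$. This gives
\[
\|\nabla v\|^{2\alpha}_{L^p(B_{\rho-\sigma})}\le C\sigma^{-2}\int_{B_\rho}|\nabla v|^{2\alpha}\le C\sigma^{-2}\|\nabla v\|^{2\alpha}_{L^2(B_\rho)}.\qedhere
\]
\end{proof}

\begin{lemma}[Halving]\label{half}
There is an exponent $m=m(n,\theta)$ with the following property. For every bounded $u\in W^{1,2}(B_\rho)$ there is a bounded $u'\in W^{1,2}(B_\rho)$ such that
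\[
\|\nabla u'\|_{L^2(B_{\rho-\sigma})}\le\tfrac12\|\nabla u\|_{L^2(B_\rho)},\qquad
\|u-u'\|_{L^2(B_\rho)}\le C\sigma^{-m}\|\nabla u\|_{L^2(B_\rho)} .
\]
\end{lemma}

\begin{proof}
We may assume $\|\nabla u\|_{L^2(B_\rho)}=1$. Let $v$ minimize the energy in $u+W_0^{1,2}(B_\rho\cap X)$. Then $v$ is harmonic, and truncation shows that it is bounded. We have $\|\nabla v\|_2\le1$, and \eqref{sob} gives $\|u-v\|_2\le C$.

For $i\in\mathbb Z$ let $V_i=\Vol(\{i\le v<i+1\}\cap B_{\rho-\sigma})$. Apply \eqref{sob} to $\phi\cdot(1-\operatorname{dist}(v,[i,i+1]))_+$, with $\phi$ as in the last proof:
\[
V_i^{(n-2)/n}\le C\int_{\{i-1<v<i+2\}\cap B_\rho}(|\nabla v|^2+\sigma^{-2}).
\]
Summation gives $\sum_iV_i^{(n-2)/n}\le C\sigma^{-2}$.

For $\mu\in(0,1)$, let $I$ be the union of the intervals $[i,i+1)$ with $V_i\ge\mu$. Then $I$ has length at most $C/\mu$, while
\[
\Vol(\{v\notin I\}\cap B_{\rho-\sigma})\le\mu^{2/n}\sum_iV_i^{(n-2)/n}\le C\sigma^{-2}\mu^{2/n}.
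\]
We collapse the intervals in $I$ by setting $u'=v-\int_0^v\mathbf 1_I(t)\,dt$. Then $|u'-v|\le C/\mu$, and $\nabla u'=\mathbf 1_{\{v\notin I\}}\nabla v$ almost everywhere. By Lemma~\ref{rh} and H\"older's inequality,
\[
\|\nabla u'\|_{L^2(B_{\rho-\sigma})}\le C\sigma^{-1/\alpha}\big(\sigma^{-2}\mu^{2/n}\big)^{1/2-1/p}.
\]
This is at most $1/2$ for $\mu=c\sigma^m$, with $m$ large and $c$ small.
\end{proof}

\begin{theorem}[Poincar\'e inequality]\label{poin}
The inequality in Theorem~\ref{T4} holds for all $z\in H$ and $r\le r_0$.
\end{theorem}

\begin{proof}
By scaling and truncation we may assume that $r=1$, that $u$ is bounded, and that $\|\nabla u\|_{L^2(B_2)}\le1$. Put $\rho_j=1+1/(j+1)$. Starting from $u_0=u$, Lemma~\ref{half} produces functions $u_j$ with
\[
\|\nabla u_j\|_{L^2(B_{\rho_j})}\le2^{-j},\qquad\|u_{j+1}-u_j\|_{L^2(B_1)}\le C(j+2)^{2m}2^{-j}.
\]
So $u_j$ converges in $L^2(B_1)$ to a function with zero gradient, at distance at most $C$ from $u$. The limit is constant because $B_1\cap X$ is connected.
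\end{proof}

\section{\si-Uniformity of $H\setminus\Sigma$}\label{sec:unif}

We show that the set where $\delta$ is small has small capacity. By the Poincar\'e inequality it then cannot separate $X$.

\subsection{The Size of the Highly Curved Region}\label{sec:eps}

The following estimate is close to those in \cite{Be,HLW}, and its first step is Bellettini's De Giorgi iteration for the tilt. We include a proof because we need it for intrinsic balls and with the terms \eqref{mc}.

\begin{proposition}[$\ve$-regularity]\label{eps}
There are $\ve_0,c_0>0$ such that, for $x\in H$ and $r\le r_0$,
\[
\int_{B_{2r}(x)}|A|^2\le\ve_0r^{n-2}\quad\text{implies}\quad\delta(x)\ge c_0r .
\]
\end{proposition}

\begin{proof}
We rescale to $r=1$. All balls in $H$ are centered at $x$.

\smallskip\noindent\textbf{Step 1: the tilt is small.}
Let $P$ be the orthogonal projection of $\R^N$ onto $TX$, so that $|\nabla P|^2=2|A|^2$. Let $P_T$ be the projection onto an $n$-plane $T$, chosen nearest to the mean of $P$ over $B_1$. Put $f=(1-P_T)\iota$ and $g=|\nabla f|$. Then
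\[
g^2=\tfrac12|P-P_T|^2=|P_T(1-P)|^2\le n,
\]
and Theorem~\ref{poin} gives $\int_{B_1}g^2\le C\ve_0$.

We have $\nabla^2f=(1-P_T)A$, hence $|\nabla^2f|^2\ge(1-g^2)|A|^2$. Also $\Delta f=(1-P_T)\mathbf h$. Lemma~\ref{boch} and \eqref{mc} show that $w=g^\alpha$ satisfies
\[
\Delta w\ge-\theta'|A|^2w+g^{\alpha-2}\big(\tfrac\eta2|A|^2-C\big)\quad\text{on }\{w>0\}.
\]
Fix $0<t\le\eta/(2n\theta')$. Since $g^{\alpha-2}\ge1/n$, we get for every $s\in[t/2,t]$
\[
\Delta(w-s)\ge-\theta'|A|^2(w-s)-C_t\quad\text{on }\{w>s\}.
\]
Let $t_j=(1-2^{-j-1})t$, $\rho_j=\frac12+2^{-j-1}$ and $V_j=\Vol(\{w>t_j\}\cap B_{\rho_j})$. We apply Lemma~\ref{cacc} and \eqref{sob} to $(w-t_j)_+$. This function is bounded, so the cut-offs $\chi_j$ contribute nothing in the limit. The result is
\[
V_{j+1}^{(n-2)/n}\le C_t16^jV_j,\qquad V_0\le C_t\ve_0 .
\]
For small $\ve_0$ this forces $V_j\to0$, so $w\le t$ on $B_{1/2}$. After rescaling by $2$, we may thus assume $g\le\tau$ on $B_1$, for any prescribed small $\tau>0$.

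\smallskip\noindent\textbf{Step 2: a smaller ball is a graph.}
The map $\pi=P_T\iota:H\to T$ is a local diffeomorphism on $B_1\cap X$, and it shortens vectors there at most by the factor $(1-\tau^2)^{1/2}$. The set $Z=\pi(\Sigma\cap\overline{B_1})$ is compact and $\Hm^{n-2}$-null. Hence almost every translate of a Lipschitz map $[0,1]^2\to T$ misses $Z$.

Choose $x_0\in B_{1/100}$ with $p_0=\pi(x_0)\notin Z$. Let $D\subset T$ be the open disc of radius $1/8$ around $p_0$. Every path of length less than $1/2$ in $D\setminus Z$ that starts at $p_0$ lifts to a path in $B_{3/4}\cap X$ that starts at $x_0$. Indeed, $H$ is complete and the lift cannot reach $\Sigma$. Two such paths with the same endpoint are homotopic through such paths: take the linear homotopy, translate it by a small generic vector, and add short segments at both ends. Their lifts therefore have the same endpoint.

This defines a smooth section $s:D\setminus Z\to X$ of $\pi$. Any two points of $D\setminus Z$ are joined in $D\setminus Z$ by an almost straight path. So $s$ extends to a Lipschitz map $D\to H$, and $f\circ s$ is $2\tau$-Lipschitz. The set $B_{1/10}\setminus\pi^{-1}(Z)$ is connected, being a connected manifold minus a closed $\Hm^{n-2}$-null set. The identity $s\circ\pi=\mathrm{id}$ holds on an open and closed subset of it that contains $x_0$. By density it holds on all of $B_{1/10}$.

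Thus $\iota$ maps $B_{1/10}$ homeomorphically onto an open part of the graph of $f\circ s$. Since $\Hm^{n-1}(Z)=0$, this graph has generalized mean curvature bounded by $K$, also across $Z$. For small $\tau$, Allard's theorem \cite{Al} gives interior $C^{1,1/2}$ estimates. In the prescribed mean curvature case the normal $\nu$ extends continuously, because $D\setminus Z$ is connected. Now (F1) and Schauder theory show that the graph is smooth, with interior curvature bounds. As $\Sigma$ has no removable points, $B_{1/10}\subset X$ and $|A|\le C$ there.
\end{proof}

\begin{lemma}[Volume of $\{\delta<s\}$]\label{thin}
For $z\in H$, $R\le r_0$, $s\le c_0R$ and $q\in\{2,4\}$,
\begin{equation}\label{thinq}
\Vol(\{\delta<s\}\cap B_R(z))\le Cs^q\int_{B_{3R}(z)}|A|^q .
\end{equation}
For all $s>0$ the left side is at most $Cs^2R^{n-2}$. In particular, $B_R(z)$ contains a point with $\delta\ge c_1R$, for a constant $c_1>0$.
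\end{lemma}

\begin{proof}
Put $r=s/c_0$ and take a maximal $4r$-separated subset $\{x_i\}$ of $\{\delta<s\}\cap B_R(z)$. The balls $B_{2r}(x_i)\subset B_{3R}(z)$ are disjoint. By Proposition~\ref{eps} and H\"older's inequality, $\int|A|^q\ge cr^{n-q}$ on each of them. The balls $B_{4r}(x_i)$ cover the set, so (F3) gives \eqref{thinq}.

By (F2) and (F3), $\int_{B_{3R}}|A|^2\le CR^{n-2}$. This proves the second claim, which for $s>c_0R$ follows from (F3). The last claim follows from \eqref{low}.
\end{proof}

\subsection{Uniform Curves}

\begin{lemma}[Linking]\label{link}
For $\lambda\in(0,1)$ there is a constant $C_\lambda$ with the following property. If $d(x,y)\le r\le r_0/4$ and $\delta(x),\delta(y)\ge\lambda r$, then $x$ and $y$ are joined by a curve of length at most $C_\lambda r$ on which $\delta\ge r/C_\lambda$.
\end{lemma}

\begin{proof}
We rescale to $r=1$. For small $s>0$, let $\Omega$ be the component of $\{\delta>s\}\cap B_4(x)$ that contains $x$. Suppose $y\notin\Omega$. The function
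\[
u=\mathbf 1_\Omega\cdot\min\Big\{1,\frac{\log_+(\delta/2s)}{\log(\lambda/4s)}\Big\}
\]
is locally Lipschitz on $B_4(x)$. It equals $1$ on $B_{\lambda/2}(x)$ and $0$ on $B_{\lambda/2}(y)$. By Lemma~\ref{thin}, each dyadic range of $\delta$ contributes at most $C$ to $\int_{B_4(x)}\delta^{-2}$. Theorem~\ref{poin} and \eqref{low} therefore give
\[
c\lambda^n\le\int_{B_4(x)}|\nabla u|^2\le C/\log(\lambda/4s).
\]
This is false for a suitable $s=s(\lambda)$, and for this $s$ we have $y\in\Omega$.

By \eqref{low} and (F3), the connected set $\Omega$ is covered by at most $Cs^{-n}$ balls of radius $s/8$ with centers in $\Omega$. A chain of these balls gives a curve from $x$ to $y$ of length at most $Cs^{1-n}$ on which $\delta\ge s/2$.
\end{proof}

\begin{theorem}[\si-uniformity]\label{unif}
For $H\in\F$ the space $X$ is $a$-\si-uniform for some $a$. In the Euclidean case $a=a(n,\theta,\Lambda)$.
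\end{theorem}

\begin{proof}
For distinct $x,y\in X$ put $r=\min\{d(x,y),r_0/12\}$. By Lemma~\ref{thin} there are points $x_j\in B_{2^{-j}r}(x)$ and $y_j\in B_{2^{-j}r}(y)$, $j\ge0$, at which $\delta\ge c_12^{-j}r$. Join $x_{j+1}$ to $x_j$ and $y_j$ to $y_{j+1}$ by Lemma~\ref{link}. The $j$-th pieces have length at most $C2^{-j}r$, and $\delta\ge c2^{-j}r$ on them.

If $r=d(x,y)$, the same lemma joins $x_0$ to $y_0$. Otherwise $H$ is compact and $r=r_0/12$. We then join $x_0$ to $y_0$ by a curve of bounded length in a fixed compact connected smooth domain of $X$ that contains $\{\delta\ge c_1r\}$. In both cases the concatenation, completed by $x$ and $y$, has the required properties.
\end{proof}

This completes the proof of Theorem~\ref{T4}.

\section{Boundary Harnack Principles and Martin Theory}

We now follow the strategy of \cite{L1,L2}. The hyperbolization theorem in \cite{L1} is stated for (almost) minimizers, so we give a short proof for $\F$. It uses the cone metric of Bonk and Schramm \cite{BS}, which also lets us work with metric balls.

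\subsection{Hyperbolic Unfoldings}

Choose a smooth function $\delta_*$ on $X$ with $\delta\le\delta_*\le2\delta$. Let $d_*$ be the distance of the metric $\delta_*^{-2}g_H$, and let $(x|y)_o$ be its Gromov product. We put
\[
D(x,y)=d(x,y)+\max\{\delta(x),\delta(y)\},\qquad[x|y]_o=\log\frac{D(x,o)D(y,o)}{D(x,y)\,\delta(o)} .
\]

\begin{proposition}[Unfolding]\label{unf}
The space $(X,d_*)$ is complete and Gromov hyperbolic. Its Gromov compactification is $\widehat H$, and
\begin{equation}\label{gp}
C^{-1}[x|y]_o-C\le(x|y)_o\le C[x|y]_o+C .
\end{equation}
The constant $C$ and the hyperbolicity constant depend only on $a$.
\end{proposition}

\begin{proof}
Write $d=d(x,y)$ and $J=\log(1+d/\delta(x))+\log(1+d/\delta(y))$. At arclength $t$ on any curve from $x$ we have $\delta\le\delta(x)+t$. On the first half of an \si-uniform curve we also have $\delta\ge\max\{t/a,\delta(x)-t\}\ge(\delta(x)+t)/(2a+1)$. Integration gives
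\begin{equation}\label{J}
J/4\le d_*(x,y)\le a(2a+1)J .
\end{equation}
So $d_*$-bounded sets are $d$-bounded and stay away from $\Sigma$. This proves completeness.

Put $\varrho(x,y)=\log\big(D(x,y)^2/(\delta(x)\delta(y))\big)$. Since $\delta$ is $1$-Lipschitz, $J\le\varrho\le2J$. We have $D(x,y)+\delta(z)\le D(x,z)+D(z,y)$, and both terms on the right are at least $\delta(z)$. Hence $D(x,y)\delta(z)\le D(x,z)D(z,y)$, so $\varrho$ is a metric. Its Gromov product is $[x|y]_o$.

For any four points, $D_{12}D_{34}\le4\max\{D_{13}D_{24},D_{14}D_{23}\}$. Indeed, if $D_{13}$ is the smallest of the four numbers on the right, then $D_{12}\le2D_{23}$ and $D_{34}\le2D_{14}$. Thus $\varrho$ satisfies Gromov's four-point condition, and $(X,\varrho)$ embeds isometrically in a geodesic hyperbolic space \cite[Theorem 4.1]{BS}. A geodesic space that embeds quasi-isometrically in such a space is hyperbolic, and the Gromov products are comparable as in \eqref{gp}, see \cite[Chapter 5]{GH}.

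Finally, let $x_i\to\xi$ and $y_i\to\xi'$ in $\widehat H$. The formula for $[x_i|y_i]_o$ shows that it tends to infinity if $\xi=\xi'\in\widehat\Sigma$ and stays bounded otherwise. For $\xi=\xi'=\infty$ one uses $D(x,y)\le D(x,o)+D(y,o)$. By \eqref{gp}, the two metrizable compactifications of $X$ agree.
\end{proof}

\subsection{Proofs of the Boundary Theorems}\label{sec:bhp}

We use the following results of Ancona \cite{An1}, \cite[Chapter V]{An2}. For the dependence of the constants see also \cite{KL} and \cite[Section 2.3]{L2}.

\begin{theorem}[Ancona]\label{anc}
Let $(Y,d_*)$ be a complete non-compact Gromov hyperbolic manifold whose balls of some fixed radius carry uniformly bi-Lipschitz charts. In these charts let $\mathcal L$ be uniformly elliptic, with uniformly H\"older continuous leading coefficients and uniformly bounded lower order coefficients. Assume $\mathcal Lu\ge\ve u$ for some $u>0$ and $\ve>0$. Let $G$ be the minimal Green's function and $G_1=\min\{G,1\}$.
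\begin{enumerate}
\item The Martin and Gromov compactifications agree, and all boundary points are minimal.
\item If $(x|y)_o\le R$ and $d_*(x,y)\ge1/R$, then
\[
C^{-1}G_1(x,o)G_1(o,y)\le G(x,y)\le C\,G_1(x,o)G_1(o,y).
\]
Here $C$ depends only on $R$, the dimension and the constants in the hypotheses.
\end{enumerate}
\end{theorem}

Part 2 is Ancona's inequality along geodesics, combined with the local Harnack inequality and the local bounds for $G$. Recall that $(x|y)_o$ equals the distance from $o$ to a geodesic from $x$ to $y$, up to a bounded error.

If $L$ is \si-adapted, the theorem applies to $\mathcal L=\delta^2L$ on $(X,d_*)$, with the charts $\delta(p)^{-1}\exp_p^{-1}$. The operators $L$ and $\mathcal L$ have the same solutions, supersolutions and Martin kernels. So \textbf{Theorem~\ref{T3}} follows from part 1 and Proposition~\ref{unf}.

\begin{proof}[Proof of Theorem~\ref{T1} and of the first part of Theorem~\ref{T2}]
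Let $U=X\cap B_{3r/2}(z)$ for the first type of pair in \eqref{pairs}, and $U=X\setminus\overline{B_{3r/2}(z)}$ for the second. Let $O=\{y\in X\mid5r/4<d(y,z)<7r/4\}$.

We first approximate $u$ by potentials with mass on $\overline O$. Let $w$ be the supersolution from the definition of $L$-vanishing, and let $s>0$. There are open sets $\Omega\Subset\Omega'\Subset X$ such that $u\le sw$ on $(\overline U\cap X)\setminus\Omega$. Let $u_s\le u$ be the smallest non-negative supersolution that dominates $u$ on $O\cap\Omega'$. It is a potential $\int G(\cdot,y)\,d\mu_s(y)$, where $\mu_s$ has compact support in $\overline O\cap X$. On the boundary of $U\cap\Omega$ we have $u\le u_s+sw$. The minimum principle gives
\begin{equation}\label{approx}
u-sw\le u_s\le u\quad\text{on }U .
\end{equation}

In particular $O\neq\emptyset$, so $r\le\operatorname{diam}H$. By Lemma~\ref{thin} there is a point $o\in B_r(z)$ with $\delta(o)\ge cr$. Let $x\in\mathbf N'\cap X$ and $y\in\overline O\cap X$. Then
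\[
d(x,y)\ge r/4,\qquad\delta(y)\le3r,\qquad D(y,o)\le6r,\qquad D(x,o)\le25D(x,y).
\]
By \eqref{gp} and \eqref{J}, we get $(x|y)_o\le C$ and $d_*(x,y)\ge c$.

Theorem~\ref{anc} now shows that the values of $u_s/G_1(\cdot,o)$ at any two points of $\mathbf N'\cap X$ differ at most by a factor $C$. By \eqref{approx} the same holds for $u/G_1(\cdot,o)$, and likewise for $v/G_1(\cdot,o)$. Division proves the BHP. In the Euclidean case all constants used depend only on $n,\theta,\Lambda,k,\ve,\beta$.
\end{proof}

\section{Embedded Hypersurfaces}

In this section we check that embedded hypersurfaces belong to $\F$, and then remove the dependence on $\Lambda$. We use three known results.
\begin{itemize}
\item \textbf{Regularity and compactness} \cite{SS,Wi}. If a stationary integral $n$-varifold has $\Hm^{n-1}$-null singular set and locally stable regular part, then its singular set has dimension at most $n-7$. In $\R^{n+1}$, a sequence of such varifolds with stable regular parts and locally bounded mass subconverges to one of the same kind. Away from the singular set of the limit the convergence is smooth, with finite multiplicity. In particular, a point with a tangent cone supported in a hyperplane is regular.
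\item \textbf{Maximum principle} \cite{I}. If the supports of two stationary integral $n$-varifolds in an open subset of $M$ meet in an $\Hm^{n-2}$-null set, then they are disjoint.
\item \textbf{Integral curvature estimate} \cite{SSY}. A two-sided stable minimal hypersurface $X\subset\R^{n+1}$ satisfies $\int|A|^4\phi^4\le C_n\int|\nabla\phi|^4$ for all compactly supported Lipschitz $\phi$.
\end{itemize}
Constants written $c_n,C_n$ depend only on $n$. The regular parts below are two-sided in every small ball of $M$, and globally in $\R^{n+1}$, because the complement of the singular set is simply connected there.

\subsection{Intrinsic and Extrinsic Geometry}

\begin{proposition}[$\E\subset\F$]\label{emb}
Let $Z\in\E_n^c\cup\E_n^{\R}$ have regular part $X$ and singular set $S$. Then $X$ is connected, its completion $H$ belongs to $\F$ with $\theta=1$, and $\iota:H\to Z$ is a homeomorphism with $\iota(\Sigma)=S$.
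\end{proposition}

\begin{proof}
Condition (F1) is clear. The monotonicity formula gives $\Vol(Z\cap\BB_r(p))\le\Lambda r^n$, hence (F3). In the closed case, (F2) follows from local stability and a finite partition of unity of the form $\sum\psi_i^2=1$.

Cover a compact part of $S$ by finitely many balls $\BB_{r_i}$ with $\sum r_i^{n-4}$ small. Take the standard cut-offs that vanish on $\BB_{r_i}$ and equal $1$ outside $\BB_{2r_i}$. Their minimum $\chi$ satisfies $\int|\nabla\chi|^4\le C\sum r_i^{n-4}$. This gives the capacity condition in (F4).

These cut-offs also show that, for open $U\subset M$, each component of $X\cap U$ is stationary in $U$. By monotonicity the components form a locally finite family in $U$. By the maximum principle their closures in $U$ are disjoint. So $X$ is connected. Moreover, for $p\in Z$ and $t>0$,
\begin{equation}\label{loc}
X\cap\BB_s(p)\text{ lies in one component of }X\cap\BB_t(p),\text{ for some }s>0 .
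\end{equation}

The proof of \eqref{low} uses only properties that we have already checked. It implies that, for $t\le r_0$,
\begin{equation}\label{diam}
\text{each component of }X\cap\BB_t(p)\text{ has $d$-diameter at most }C_0t .
\end{equation}
Indeed, a component of diameter greater than $2jt$ contains the centers of $j$ disjoint intrinsic balls of radius $t$, and all of them lie in $\BB_{2t}(p)$.

By \eqref{loc} and \eqref{diam}, the $d$-diameter of $X\cap\BB_s(p)$ tends to zero with $s$. Hence $\iota:H\to Z$ is a homeomorphism, and the rest of (F4) follows.
\end{proof}

The next lemma is a form of Wang's multiplicity one theorem \cite[Proposition 3.1]{W}. We deduce it from Theorem~\ref{poin}.

\begin{lemma}[Comparison of distances]\label{chord}
For $H\in\E_n^{\R}$ there is a constant $C_H$ such that $d(x,y)\le C_H|x-y|$ on $H$. Every tangent cone of $H$ at infinity has multiplicity one.
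\end{lemma}

\begin{proof}
Suppose that the inequality fails. Then there are rescaled translates $H_j$ of $H$ with points $x_j=0$ and $y_j\to0$ such that $d(x_j,y_j)=1$. We may assume that $H_j$ converges to a varifold with regular part $X_\infty$ and singular set $S$. Fix a unit normal on $X_\infty$. On each compact subset of $\R^{n+1}\setminus S$ and for large $j$, the hypersurface $H_j$ consists of boundedly many disjoint normal graphs over $X_\infty$. Numbering them from bottom to top defines a locally constant function $m_j$ there.

Fix $t\le1/4$ with $C_0t\le1/4$. The proof of \eqref{loc} applies to the limit. So for some $s<t/4$, the set $X_\infty\cap\BB_{4s}(0)$ lies in one component of $X_\infty\cap\BB_t(0)$. By \eqref{low}, and since $S$ has measure zero, there are a compact set $Q\subset\BB_{3s}(0)\setminus S$ and sets
\[
E_j\subset B_s(x_j)\cap Q,\qquad E_j'\subset B_s(y_j)\cap Q
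\]
whose volumes are bounded below and on each of which $m_j$ is constant. After passing to a subsequence, the two values $m,m'$ do not depend on $j$.

If $m=m'$, then $E_j$ and $E_j'$ lie in one component of the regular part of $H_j\cap\BB_t(0)$ for large $j$. Now \eqref{diam} gives $1\le2s+C_0t<1$, a contradiction.

If $m\ne m'$, take a cut-off $\chi$ for $S\cap\overline{\BB_4(0)}$ as in the last proof, with $\chi=1$ on $Q$. For large $j$ the function $\chi\cdot\mathbf 1_{\{m_j=m\}}$ is locally Lipschitz on $B_4(x_j)$. It equals $1$ on $E_j$ and $0$ on $E_j'$, and its energy can be made arbitrarily small by the choice of $\chi$. This contradicts Theorem~\ref{poin} on $B_2(x_j)$.

Finally, two sheets over a regular point of a tangent cone at infinity would contain points whose Euclidean distance tends to zero while their intrinsic distance does not.
\end{proof}

\subsection{The Gap between Sheets}

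We now build a function that is large where another sheet of $H$ is close, and that is subharmonic up to a curvature term. Two-point functions were used in related ways by Andrews \cite{A} and Brendle \cite{Br} for the inscribed radius, and by Ilmanen \cite{I} for the distance between two hypersurfaces. We choose ours so that the error term involves \emph{only} the curvature and not the gap.

We first fix a profile. For a small $\omega_1>0$, let $b:[0,\pi]\to[0,2]$ be smooth, with $b=0$ on $[0,\omega_1]$ and $b=2$ on $[2\omega_1,\pi]$. Solve $f_0''+bf_0=0$ with $f_0(0)=1$ and $f_0'(0)=0$, and put $f=f_0+\frac1{10}$. For small $\omega_1$, the function $f_0$ is $C^1$-close to $\cos(\sqrt2\,\omega)$. So $f$ has a first zero $\omega_2<\pi/2$, and on $[0,\omega_2]$
\begin{equation}\label{prof}
f'\le0,\qquad f''+\tfrac94f=(\tfrac94-b)f+\tfrac b{10}>0 .
\end{equation}
Also $f=11/10$ on $[0,\omega_1]$. We redefine $f$ to be zero on $[\omega_2,\pi]$.

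Let $H\in\E_n^{\R}$, and let $\nu$ be a unit normal on $X$. We set
\[
W(z,\nu)=|z|^{-3/2}f\big(\angle(z,\nu)\big),\qquad w(x)=\sup_{y\in H\setminus\{x\}}W\big(y-x,\nu(x)\big)\quad(x\in X).
\]

\begin{proposition}[Gap inequality]\label{gap}
The function $w$ is finite and locally Lipschitz, with $|\nabla w|\le C_H\delta^{-5/2}$. It satisfies
\[
\Delta w\ge-C_n|A|^{7/2}\quad\text{weakly on }X .
\]
\end{proposition}

\begin{proof}
If $d(x,y)<\delta(x)$, integration along a geodesic gives $|\langle y-x,\nu(x)\rangle|\le d(x,y)^2/\delta(x)$. With Lemma~\ref{chord} we see that $\angle(y-x,\nu(x))\le\omega_2$ implies $|y-x|\ge c_H\delta(x)$. So $w$ is a supremum of locally Lipschitz functions that are bounded by $C_H\delta^{-3/2}$ and whose gradients are bounded by $C_H\delta^{-5/2}$. This proves the first claim.

At each $x\in X$ we shall find a smooth local function $\psi\le w$ with $\psi(x)=w(x)$ and $\Delta\psi(x)\ge-C_n|A|^{7/2}(x)$. This suffices: if $h$ locally solves $\Delta h=C_n|A|^{7/2}$, the maximum principle then shows that $w+h$ is subharmonic. If $w(x)=0$, we take $\psi=0$.

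Let $w(x)>0$. The supremum is attained at some $y\in H$. Put $z=y-x$, $\ell=|z|$ and $\omega=\angle(z,\nu(x))<\omega_2$. The gradient $D_zW$ is not zero, so near $y$ the set $H$ lies on one side of a smooth level set of $W(\cdot-x,\nu(x))$. A tangent cone at $y$ thus lies in a half-space. Being stationary, it is supported in a hyperplane. Hence $y\in X$ and $T_yX=(D_zW)^\perp$.

Let $\Pi$ be a $2$-plane containing $z$ and $\nu(x)$. It contains $D_zW$, so both $T_xX$ and $T_yX$ contain $\Pi^\perp$. Choose orthonormal bases $(e_i)$ of $T_xX$ and $(e_i')$ of $T_yX$ with $e_i=e_i'\in\Pi^\perp$ for $i<n$. Then $e_n,e_n'\in\Pi$, and the sign of $e_n'$ is still free. For small $\xi\in\R^n$ put
\[
x_\xi=\exp_x\Big(\sum\xi_ie_i\Big),\qquad y_\xi=\exp_y\Big(\sum\xi_ie_i'\Big),\qquad\psi(x_\xi)=W\big(y_\xi-x_\xi,\nu(x_\xi)\big).
\]
The mean curvature vanishes at $x$ and at $y$. Moreover $|\nabla\nu|=|A|$ and $\Delta\nu=-|A|^2\nu$. With $v=e_n'-e_n$ and $|A|=|A|(x)$, the chain rule gives
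\begin{equation}\label{lap}
\Delta\psi(x)=D_z^2W(v,v)+\mathcal R,\qquad|\mathcal R|\le C_n\big(\ell^{-5/2}|A|+\ell^{-3/2}|A|^2\big).
\end{equation}
Here $\mathcal R$ collects the terms containing a $\nu$-derivative of $W$.

\smallskip\noindent\textbf{Case 1: $\omega<\omega_1$.}
Near $(z,\nu(x))$ the function $W$ is a positive constant times $|z|^{-3/2}$. So $\mathcal R=0$ and $e_n'\perp z$. Let $e_n'$ be the image of $e_n$ under the rotation of $\Pi$ that takes $\nu(x)$ to $z/\ell$. Then $v$ is a multiple of the bisector of $\nu(x)$ and $z$. Therefore $D_z^2W(v,v)$ is a positive multiple of $|v|^2\big(\frac72\cos^2\frac\omega2-1\big)\ge0$.

\smallskip\noindent\textbf{Case 2: $\omega_1\le\omega<\omega_2$.}
Since $f>0$ and $f'\le0$, the angle between $-D_zW$ and $\nu(x)$ lies in $[\omega,\omega+\pi/2]$. It is thus bounded away from $0$ and $\pi$. So the two vectors $v_\pm=\pm e_n'-e_n$ have length at least $c_n$. They are orthogonal and span $\Pi$. The formula for the Laplacian of $\Pi$ in polar coordinates and \eqref{prof} give
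\[
\sum_\pm\frac{D_z^2W(v_\pm,v_\pm)}{|v_\pm|^2}=\ell^{-7/2}\big(f''+\tfrac94f\big)(\omega)\ge c_n\ell^{-7/2}.
\]
We choose the sign of $e_n'$ so that $D_z^2W(v,v)\ge c_n\ell^{-7/2}$. Then \eqref{lap} and Young's inequality give $\Delta\psi(x)\ge-C_n|A|^{7/2}$.
\end{proof}

\subsection{The Universal Area Bound}\label{sec:area}

\begin{proof}[Proof of Theorem~\ref{T5}]
The support of a tangent cone at infinity of $H$ is a hyperplane or again belongs to $\E_n^{\R}$. By Lemma~\ref{chord} and monotonicity, it is enough to bound
\[
V=\Vol(H\cap\BB_1(0))
\]
when $H$ is a non-flat cone with vertex $0$. In this case $H\cap\BB_r(0)$ is the intrinsic ball $B_r=B_r(0)$.

The integral curvature estimate and the cut-offs from (F4) give $\int_{B_3}|A|^4\le C_n\Vol B_4=C_n4^nV$. By H\"older's inequality and by \eqref{thinq},
\[
\int_{B_1}|A|^{7/2}\le C_nV,\qquad\Vol(\{\delta<2s\}\cap B_1)\le C_Hs^4\quad\text{for small }s .
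\]

We test Proposition~\ref{gap} with $(1-|x|)_+\zeta_s$, where $\zeta_s=\min\{1,(\delta/s-1)_+\}$. This function has compact support in $X$. On a cone, $w$ is homogeneous of degree $-3/2$, so $\langle\nabla w,\nabla(1-|x|)\rangle=\frac32w/|x|$. We obtain
\[
\frac32\int_{B_1}\zeta_s\frac w{|x|}\le C_n\int_{B_1}|A|^{7/2}+\int_{B_1}|\nabla w||\nabla\zeta_s|\le C_nV+C_Hs^{-7/2}s^4 .
\]
The only term whose constant depends on $H$ disappears as $s\to0$. Thus $\int_{B_1}w\le C_nV$. Hence $w\le2C_n$ on a set $E\subset X\cap B_1$ of volume at least $V/2$.

By the definition of $w$, there is a constant $c_n>0$ such that
\begin{equation}\label{sep}
x\in E,\quad y\in H\setminus\{x\},\quad\angle(y-x,\nu(x))\le\omega_1\quad\Longrightarrow\quad|y-x|\ge c_n .
\end{equation}
Divide $E$ into at most $C_n$ Borel sets of diameter less than $c_n$, such that on each of them $\nu$ stays within the angle $\omega_1$ of a fixed unit vector $e$. By \eqref{sep}, the orthogonal projection along $e$ is injective on such a set. Its Jacobian is at least $\cos\omega_1$, and its image lies in a unit disc. The area formula gives $V/2\le\Vol E\le C_n$.
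\end{proof}

By Proposition~\ref{emb} and Theorem~\ref{T5}, we have $\E_n^{\R}\subset\F_n^{\R}(1,\Lambda_n)$. This proves the second part of \textbf{Theorem~\ref{T2}}.

\section{Sharpness of the Hypotheses}\label{sec:sharp}

We prove Theorem~\ref{T6}. In all three examples $\Sigma=\emptyset$, so $\widehat\Sigma$ is a single point. It is therefore enough to find two positive solutions that are not proportional. The Laplacian always satisfies the coefficient bounds of Definition~\ref{adapted}, by the interior estimates for the derivatives of $A$.

\medskip
\noindent\textbf{1. The stability constant.}
The $n$-dimensional catenoid has Euclidean area growth and satisfies (F2) with $\theta=(n-2)/n$ \cite{TZ}. On it $\delta\ge c(1+|x|)$. For $u=(1+|x|^2)^{-1/4}$, minimality gives
\[
-\Delta u\ge\tfrac12\big(n-\tfrac52\big)(1+|x|^2)^{-1}u .
\]
So $-\Delta$ is \si-adapted. For $n\ge3$ the height $x_{n+1}$ is bounded. Thus $1$ and $C+x_{n+1}$ are positive harmonic functions for large $C$.

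\medskip
\noindent\textbf{2. The volume bound.}
Write $x=(x',x'')\in\R^2\times\R^{n-1}$. For $n\ge8$ the cone $\{(n-2)|x'|^2=|x''|^2\}$ minimizes area \cite{La}. By Hardt and Simon \cite{HS}, the region $\{(n-2)|x'|^2>|x''|^2\}$ contains a unique minimizing boundary $Y$ at distance $1$ from the origin. It is smooth, connected and smoothly asymptotic to the cone. By uniqueness it is invariant under rotations of $x'$. On $Y$ the functions $\delta$, $|x|$ and $|x'|$ are comparable.

Let $X\to Y$ be the infinite cyclic cover on which $\varphi=\arg x'$ is single-valued. It is connected and complete. It is stable, because a positive Jacobi field on $Y$ lifts to it \cite{FS}. Its \si-distance is the lift of that of $Y$. The rotational symmetry gives $\Delta\varphi=0$ and $|\nabla\varphi|=1/|x'|$. The operator
\[
L=-\Delta+|x'|^{-2}
\]
is \si-adapted, since $L1\ge c\bp^2$. Both $e^\varphi$ and $e^{-\varphi}$ are positive solutions.

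The finite cyclic covers of $Y$ have finite but arbitrarily large density at infinity. So Theorem~\ref{T5} also fails for immersions.

\medskip
\noindent\textbf{3. Weak coercivity.}
Let $Y$ be as above, now of dimension $n-1$. On the area minimizer $H=Y\times\R$, with coordinates $(x,t)$, the function $\delta$ is comparable to $|x|$. Put $h=|x|^{-n}$, so that $\int_Yh^2<\infty$. Let $V\ge0$ be smooth, compactly supported, even in $t$ and not identically zero. The operator
\[
L=-\Delta+h^{-1}\Delta h+V
\]
satisfies the coefficient bounds. It has a Green's function, because $h$ is a positive supersolution that is not a solution.

We pass to $L^hf=h^{-1}L(hf)=-h^{-2}\operatorname{div}(h^2\nabla f)+Vf$. This operator is symmetric for the measure $\mu=h^2\,d\Vol$. Constants are supersolutions, so its Green's function $G$ is bounded away from the pole.

Let $\psi(t)\ge0$ be the mollification of $t_+$ by an even, compactly supported kernel. Then $\psi(t)-\psi(-t)=t$, and $F=-L^h\psi=\psi''-V\psi$ is bounded and $\mu$-integrable. Exhaust $H$ by smooth bounded domains with Green operators $G_j$. The solutions with boundary values $\psi$ are $\psi+G_jF\ge0$. By dominated convergence they tend to a solution $u=\psi+GF\ge0$ on $H$.

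The reflection $\tilde u(x,t)=u(x,-t)$ is a solution as well, and $u-\tilde u=t-G(Vt)$. This difference changes sign, because $G(Vt)$ is bounded. Hence $hu$ and $h\tilde u$ are positive solutions of $Lf=0$ that are not proportional. \qed

\footnotesize
\begin{thebibliography}{DSTV}
\bibitem[Al]{Al} W.~K. Allard, On the first variation of a varifold, Ann. of Math. 95 (1972).
\bibitem[An1]{An1} A. Ancona, Negatively curved manifolds, elliptic operators, and the Martin boundary, Ann. of Math. 125 (1987).
\bibitem[An2]{An2} A. Ancona, Th\'eorie du potentiel sur les graphes et les vari\'et\'es, Lecture Notes in Math. 1427, Springer (1990).
\bibitem[A]{A} B. Andrews, Noncollapsing in mean-convex mean curvature flow, Geom. Topol. 16 (2012).
\bibitem[Be]{Be} C. Bellettini, Extensions of Schoen--Simon--Yau and Schoen--Simon theorems via iteration \`a la De Giorgi, Invent. Math. 240 (2025).
\bibitem[BG]{BG} E. Bombieri, E. Giusti, Harnack's inequality for elliptic differential equations on minimal surfaces, Invent. Math. 15 (1972).
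\bibitem[BHK]{BHK} M. Bonk, J. Heinonen, P. Koskela, Uniformizing Gromov hyperbolic spaces, Ast\'erisque 270 (2001).
\bibitem[BS]{BS} M. Bonk, O. Schramm, Embeddings of Gromov hyperbolic spaces, Geom. Funct. Anal. 10 (2000).
\bibitem[Br]{Br} S. Brendle, A sharp bound for the inscribed radius under mean curvature flow, Invent. Math. 202 (2015).
\bibitem[CSZ]{CSZ} H.-D. Cao, Y. Shen, S. Zhu, The structure of stable minimal hypersurfaces in $\R^{n+1}$, Math. Res. Lett. 4 (1997).
\bibitem[DSTV]{DSTV} S. Dipierro, J. Serra, R. Tsiamis, E. Valdinoci, Stable $s$-minimal hypersurfaces in dimensions seven and eight, arXiv:2611.17249.
\bibitem[FS]{FS} D. Fischer-Colbrie, R. Schoen, The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature, Comm. Pure Appl. Math. 33 (1980).
\bibitem[GH]{GH} E. Ghys, P. de la Harpe (eds.), Sur les groupes hyperboliques d'apr\`es Mikhael Gromov, Birkh\"auser (1990).
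\bibitem[HS]{HS} R. Hardt, L. Simon, Area minimizing hypersurfaces with isolated singularities, J. Reine Angew. Math. 362 (1985).
\bibitem[HLW]{HLW} H. Hong, H. Li, G. Wang, On $\delta$-stable minimal hypersurfaces in $\R^{n+1}$, arXiv:2407.03222.
\bibitem[I]{I} T. Ilmanen, A strong maximum principle for singular minimal hypersurfaces, Calc. Var. Partial Differential Equations 4 (1996).
\bibitem[KL]{KL} M. Kemper, J. Lohkamp, Potential theory on Gromov hyperbolic manifolds of bounded geometry, preprint (2018); see also Potential theory on Gromov hyperbolic spaces, arXiv:2203.16447.
\bibitem[La]{La} H.~B. Lawson, The equivariant Plateau problem and interior regularity, Trans. Amer. Math. Soc. 173 (1972).
\bibitem[L1]{L1} J. Lohkamp, Hyperbolic unfoldings of minimal hypersurfaces, arXiv:1805.02180.
\bibitem[L2]{L2} J. Lohkamp, Potential theory on minimal hypersurfaces I: Singularities as Martin boundaries, arXiv:1810.03153.
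\bibitem[MS]{MS} J.~H. Michael, L. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$, Comm. Pure Appl. Math. 26 (1973).
\bibitem[SS]{SS} R. Schoen, L. Simon, Regularity of stable minimal hypersurfaces, Comm. Pure Appl. Math. 34 (1981).
\bibitem[SSY]{SSY} R. Schoen, L. Simon, S.-T. Yau, Curvature estimates for minimal hypersurfaces, Acta Math. 134 (1975).
\bibitem[SY]{SY} R. Schoen, S.-T. Yau, Harmonic maps and the topology of stable hypersurfaces and manifolds with non-negative Ricci curvature, Comment. Math. Helv. 51 (1976).
\bibitem[TZ]{TZ} L.-F. Tam, D. Zhou, Stability properties for the higher dimensional catenoid in $\R^{n+1}$, Proc. Amer. Math. Soc. 137 (2009).
\bibitem[W]{W} Z. Wang, Mean convex smoothing of mean convex cones, arXiv:2202.07851.
\bibitem[Wi]{Wi} N. Wickramasekera, A general regularity theory for stable codimension 1 integral varifolds, Ann. of Math. 179 (2014).
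\end{thebibliography}

\end{document}
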